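\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Subexponential operator spaces]{Minimal Tensor Products and Tightness
of Subexponential Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions about Pisier's class of subexponential operator spaces.
We show that the class is not closed under minimal tensor products. In fact,
every separable operator space embeds completely isometrically in the minimal
tensor product of two C*-algebras that are subexponential with constant $1$ and
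have polynomial growth. We also construct a completely tight operator space
that is not subexponential.
\end{abstract}

\maketitle

\section{Introduction}

An operator space is exact if each of its finite-dimensional subspaces $E$ can
be modelled, up to a uniform constant, inside one matrix algebra. G. Pisier
\cite{P1} weakened this condition by asking only for a model that is accurate
at the matrix level $N$, and by letting its size $K_{E}(N,C)$ grow with $N$.
The space is \emph{subexponential} if $\log K_{E}(N,C)=o(N)$. Using an estimate
of Haagerup and Thorbj\o rnsen \cite{HT}, he showed that such spaces are
\emph{tight}: Gaussian random matrices with coefficients in the space satisfy
the same bound as in the exact case. From this he extended the Grothendieck
type theorems of \cite{JP} and \cite{PS} to subexponential spaces. He also
built a C*-algebra that is subexponential with constant $1$ but is not exact.

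To our knowledge, two basic questions about this class have remained open.
Exactness passes to minimal tensor products; does subexponentiality? And does
tightness characterize subexponential spaces? Both answers are negative.

For the first question we prove a universal embedding theorem (Theorem
\ref{embed}). There is a unital C*-algebra $\mathcal{A}$ such that every
separable residually finite-dimensional (RFD) C*-algebra $\mathcal{D}$ embeds
in $\mathcal{A}\otimes_{\min}\mathcal{B}$ for some unital C*-algebra
$\mathcal{B}$, and both factors satisfy
\[
K_{E}(N,C)=O(N^{8})
\]
for every finite-dimensional subspace $E$ and every $C>1$. Thus polynomial
growth of two factors puts no restriction on the subspaces of their product. In
particular, the tensor square of a subexponential C*-algebra need not even be
tight. For the second question we construct a completely tight operator space
that is not $C$-subexponential for any $C$ (Theorem \ref{tight}). This second
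example is only an operator space; we do not obtain a C*-algebra with the same
properties.

Our factors are block sums of random matrices, as in Pisier's example, and we
control them by the combination of nets and concentration of measure used in
\cite{P1}, \cite{P2}. The use of a spectral gap to place the projection onto
the invariant vectors of $\bar{\pi}\otimes\pi$ in a minimal tensor product goes
back to S. Wassermann \cite{W}. N. Ozawa \cite{O} has recently given a related
failure of permanence, an MF algebra whose minimal tensor product with the
hyperfinite $II_{1}$ factor is infinite. The additional ingredient here is
Fell's absorption principle. If $\sigma$ is any finite-dimensional
representation of a free group and $\pi$ is a much larger random one, then
$\sigma$ has almost no effect on the norms of $\sigma\otimes\pi$ at low matrix
levels. Tensoring with $\bar{\pi}$ recovers $\sigma$.

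Section 2 contains the definitions and the known results on random matrices
that we need. In section 3 we produce a large family of C*-algebras of
polynomial growth, and in section 4 we prove the embedding theorem. Section 5,
which is independent of sections 3 and 4, separates tightness from
subexponentiality.

\section{Definitions and Preliminaries}

We write $\Mat_{N}$ for the $N\times N$ complex matrices, $\mathcal{U}_{N}$ for
the unitary group, and $\tr$ for the normalized trace. Tensor products of
operator spaces carry the minimal norm. A bar denotes entrywise complex
conjugation. The unit vector
$\omega_{N}=N^{-1/2}\sum_{i}e_{i}\otimes e_{i}$ satisfies
\begin{equation}
\langle(\bar{a}\otimes b)\omega_{N},\omega_{N}\rangle=\tr(a^{\ast}b),
\qquad a,b\in\Mat_{N},\label{omega}
\end{equation}
and it is fixed by $\bar{u}\otimes u$ for every $u\in\mathcal{U}_{N}$.

\subsection{Subexponential Spaces.}

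If $w$ is a linear map between operator spaces, then $\Vert w\Vert_{N}$ is the
norm of $\mathrm{id}_{\Mat_{N}}\otimes w$.

\begin{definition}
\cite{P1} Suppose $E$ is a finite-dimensional operator space and $C>1$. We let
$K_{E}(N,C)$ be the least $K$ for which there is an injective linear map
$w:E\rightarrow\Mat_{K}$ with
$\Vert w\Vert_{N}\Vert w^{-1}\Vert_{N}\leq C$, where $w^{-1}$ is defined on
$w(E)$. An operator space $X$ is \emph{$C$-subexponential} if
\[
\lim_{N\rightarrow\infty}\frac{\log K_{E}(N,C)}{N}=0
\]
for every finite-dimensional $E\subseteq X$. It is \emph{subexponential} if
this holds for some $C$, and \emph{subexponential with constant $1$} if it
holds for every $C>1$.
\end{definition}

We say that $X$ has \emph{polynomial growth} if $K_{E}(N,C)=O(N^{8})$ for every
finite-dimensional $E\subseteq X$ and every $C>1$. The exponent $8$ is simply
the one our proof gives. Polynomial growth implies subexponentiality with
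constant $1$.

If $E\subseteq E^{\prime}$, then $K_{E}\leq K_{E^{\prime}}$. Also, if $X_{0}$
is a dense subspace of $X$, then every finite-dimensional subspace of $X$ is at
cb-distance arbitrarily close to $1$ from a subspace of $X_{0}$
\cite[Section 2.13]{P3}. Hence polynomial growth need only be checked on an
increasing sequence of finite-dimensional subspaces with dense union. It
clearly passes to the direct sum of two spaces.

\subsection{Tight Spaces.}

For a finite tuple $\vec{x}=(x_{1},\ldots,x_{k})$ of operators, let
\[
\Vert\vec{x}\Vert_{RC}=\max\Big\{\Big\Vert\sum_{l}x_{l}^{\ast}x_{l}\Big\Vert^{1/2},
\Big\Vert\sum_{l}x_{l}x_{l}^{\ast}\Big\Vert^{1/2}\Big\}.
\]
A \emph{Gaussian matrix of size $M$} has independent centered complex Gaussian
entries of variance $1/M$. Throughout, $Y_{1},Y_{2},\ldots$ are independent
Gaussian matrices of size $M$.

\begin{definition}
An operator space $X$ is \emph{$C$-tight} if
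\[
\limsup_{M\rightarrow\infty}\mathbb{E}\Big\Vert\sum_{l}Y_{l}\otimes x_{l}\Big\Vert
\leq C\Vert\vec{x}\Vert_{RC}
\]
for every finite tuple $\vec{x}$ in $X$. It is \emph{completely $C$-tight} if
$\Mat_{r}\otimes X$ is $C$-tight for every $r$. We omit $C$ when its value does
not matter.
\end{definition}

Every subexponential space is completely tight \cite{P1}. Our results remain
true if $\limsup$ is replaced by $\liminf$ in this definition.

The basic estimate is \cite[Theorem 3.3]{HT}. It states that if
$a_{1},\ldots,a_{k}\in\Mat_{K}$, $\Vert\vec{a}\Vert_{RC}\leq1$, and
$Z=\sum_{l}Y_{l}\otimes a_{l}$, then
\[
\mathbb{E}\exp(sZ^{\ast}Z)\leq\exp(4s+4s^{2}/M)\cdot1,\qquad0\leq s\leq M/2.
\]
Taking $s=M/2$ and the unnormalized trace gives
$\mathbb{E}\exp(M\Vert Z\Vert^{2}/2)\leq KMe^{3M}$. In particular
$\sup_{M}\mathbb{E}\Vert Y_{1}\Vert^{2}<\infty$, and Markov's inequality yields
the following.

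\begin{proposition}
\label{HT}For all $a_{1},\ldots,a_{k}\in\Mat_{K}$,
\[
\mathbb{P}\Big(\Big\Vert\sum_{l}Y_{l}\otimes a_{l}\Big\Vert>4\Vert\vec{a}\Vert_{RC}\Big)
\leq KMe^{-5M}.
\]
\end{proposition}

\subsection{The Free Group.}

Let $F$ be the free group on generators $h_{1},h_{2},g_{1},g_{2},\ldots$, let
$H=\{h_{1}^{\pm1},h_{2}^{\pm1}\}$, and let $\lambda$ be the left regular
representation. If $S\subseteq F$, then $\mathbb{C}[S]$ is the span of $S$ in
the group algebra. For $P=\sum_{g}b_{g}\otimes g\in\Mat_{L}\otimes\mathbb{C}[F]$
and a representation $\pi$, we write $\pi(P)=\sum_{g}b_{g}\otimes\pi(g)$. Note
that $\Vert b_{g}\Vert\leq\Vert\lambda(P)\Vert$ for every $g$.

We use three classical facts; see \cite{BO} for the first two and \cite{K} for
the third.

\begin{enumerate}
\item (Fell's principle) For every unitary representation $\sigma$ of $F$, we
have $\Vert(\sigma\otimes\lambda)(P)\Vert=\Vert\lambda(P)\Vert$.

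\item (Exactness of $C_{r}^{\ast}(F)$) If $S$ is finite and $\varepsilon>0$,
there are $K_{0}$ and a linear map $\varphi:\mathbb{C}[S]\rightarrow\Mat_{K_{0}}$
such that, for every $L$ and every $P\in\Mat_{L}\otimes\mathbb{C}[S]$,
\begin{equation}
(1+\varepsilon)^{-1}\Vert\lambda(P)\Vert\leq\Vert(\mathrm{id}\otimes\varphi)(P)\Vert
\leq\Vert\lambda(P)\Vert.\label{exact}
\end{equation}

\item $\Vert\frac{1}{4}\sum_{h\in H}\lambda(h)\Vert=\sqrt{3}/2$.
\end{enumerate}

\subsection{Random Unitary Representations.}

Let $\Pi_{m}:F\rightarrow\mathcal{U}_{m}$ send the generators to independent
Haar unitaries. The next result is a special case of strong convergence with
growing matrix coefficients.

\begin{proposition}
\cite{BC2}, \cite{CGH} \label{strong}Suppose $S\subseteq F$ is finite,
$L_{m}\leq m$, and $P_{m}\in\Mat_{L_{m}}\otimes\mathbb{C}[S]$ is nonrandom with
$\Vert\lambda(P_{m})\Vert=1$. Then $\Vert\Pi_{m}(P_{m})\Vert\rightarrow1$ in
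probability.
\end{proposition}

\begin{proposition}
\cite{H}, \cite{BC1} \label{gap}The norm of the restriction of
$\frac{1}{4}\sum_{h\in H}\overline{\Pi_{m}(h)}\otimes\Pi_{m}(h)$ to
$\omega_{m}^{\perp}$ tends to $\sqrt{3}/2$ in probability.
\end{proposition}

We also need concentration of measure \cite{MM}. There is a universal $c>0$
such that every function $f:\mathcal{U}_{m}^{r}\rightarrow\mathbb{R}$ that is
$\ell$-Lipschitz for the unnormalized Hilbert--Schmidt metric satisfies
\begin{equation}
\mathbb{P}(|f-\mathbb{E}f|\geq s)\leq2\exp(-cms^{2}/\ell^{2}),\qquad s>0.\label{conc}
\end{equation}

\section{C*-algebras of Polynomial Growth}

\subsection{Uniform Approximation.}

We first make Proposition \ref{strong} uniform in the coefficients. The
argument is the one used for Gaussian matrices in \cite{P1}.

\begin{lemma}
\label{uniform}Suppose $S\subseteq F$ is finite and $0<\varepsilon<1$. With
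probability tending to $1$ as $m\rightarrow\infty$, we have
\[
(1-\varepsilon)\Vert\lambda(P)\Vert\leq\Vert\Pi_{m}(P)\Vert
\leq(1+\varepsilon)\Vert\lambda(P)\Vert
\]
simultaneously for all $L\leq m^{1/3}$ and all
$P\in\Mat_{L}\otimes\mathbb{C}[S]$.
\end{lemma}

\begin{proof}
By padding with zeros we may take $L=\lfloor m^{1/3}\rfloor$. Give
$\Mat_{L}\otimes\mathbb{C}[S]$ the norm $\Vert\lambda(P)\Vert$, and let
$\Sigma_{m}$ be its unit sphere. For every $P$ we have
\begin{equation}
\Vert\Pi_{m}(P)\Vert\leq|S|\,\Vert\lambda(P)\Vert.\label{crude}
\end{equation}
Proposition \ref{strong} and bounded convergence give
$\mathbb{E}\Vert\Pi_{m}(P_{m})\Vert\rightarrow1$ for every choice of
$P_{m}\in\Sigma_{m}$. Hence, for large $m$,
\[
\big|\mathbb{E}\Vert\Pi_{m}(P)\Vert-1\big|\leq\varepsilon/3
\quad\text{for all }P\in\Sigma_{m}.
\]

Let $\ell$ be $1$ plus the sum of the word lengths of the elements of $S$. If
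$P\in\Sigma_{m}$, then its coefficients are contractions, so
$\Vert\Pi_{m}(P)\Vert$ is an $\ell$-Lipschitz function of finitely many Haar
unitaries. Choose an $\varepsilon/(3|S|)$-net in $\Sigma_{m}$ with at most
$(9|S|/\varepsilon)^{2|S|L^{2}}$ points. By (\ref{conc}), the probability that
$|\Vert\Pi_{m}(P)\Vert-1|>2\varepsilon/3$ at some point of the net is at most
\[
2\,(9|S|/\varepsilon)^{2|S|m^{2/3}}\exp\big(-cm\varepsilon^{2}/(9\ell^{2})\big),
\]
which tends to $0$. Outside this event, (\ref{crude}) gives
$|\Vert\Pi_{m}(P)\Vert-1|\leq\varepsilon$ on all of $\Sigma_{m}$.
\end{proof}

Fix finite sets $H\subseteq S_{1}\subseteq S_{2}\subseteq\cdots$ with union
$F$, and put $\varepsilon_{k}=1/(100k)$. By Lemma \ref{uniform} and Proposition
\ref{gap}, we can inductively choose integers $m_{k}\geq2$ and representations
$\pi_{k}:F\rightarrow\mathcal{U}_{m_{k}}$ with the following properties.

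\begin{enumerate}
\item[(a)] $m_{k}\geq k^{6}$ and $m_{k+1}\geq m_{k}^{3}$.

\item[(b)] If $L\leq m_{k}^{1/3}$ and $P\in\Mat_{L}\otimes\mathbb{C}[S_{k}]$,
then
\[
(1-\varepsilon_{k})\Vert\lambda(P)\Vert\leq\Vert\pi_{k}(P)\Vert
\leq(1+\varepsilon_{k})\Vert\lambda(P)\Vert.
\]

\item[(c)] The restriction of
$\frac{1}{4}\sum_{h\in H}\bar{\pi}_{k}(h)\otimes\pi_{k}(h)$ to
$\omega_{m_{k}}^{\perp}$ has norm at most $9/10$.
\end{enumerate}

These representations stay fixed in this section and the next. Since $\lambda$
is a real representation, (b) also holds for $\bar{\pi}_{k}$.

\subsection{Twisting by Arbitrary Representations.}

Suppose $\sigma=\{\sigma_{k}\}$ is any sequence of unitary representations of
$F$ with $\dim\sigma_{k}\leq k$. We define
\[
\beta_{k}=\sigma_{k}\otimes\pi_{k},\qquad\beta=\bigoplus_{k}\beta_{k},\qquad
\mathcal{B}_{\sigma}=C^{\ast}(\beta(F)).
\]
We also define
\[
\alpha=\bigoplus_{k}\bar{\pi}_{k},\qquad\mathcal{A}=C^{\ast}(\alpha(F)).
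\]
All of these algebras are unital, separable and RFD.

\begin{theorem}
\label{growth}The algebra $\mathcal{A}$ and every algebra
$\mathcal{B}_{\sigma}$ have polynomial growth.
\end{theorem}

\begin{proof}
We treat $\mathcal{B}_{\sigma}$. The proof uses only (a) and (b), so it applies
to $\mathcal{A}$ on taking $\sigma_{k}$ trivial and replacing $\pi_{k}$ by
$\bar{\pi}_{k}$.

Suppose $P=\sum_{g}b_{g}\otimes g\in\Mat_{N}\otimes\mathbb{C}[S_{k}]$ and
$N^{6}\leq m_{k}$. Then $\beta_{k}(P)=\pi_{k}(Q)$, where
\[
Q=\sum_{g}(b_{g}\otimes\sigma_{k}(g))\otimes g.
\]
By (a), the coefficients of $Q$ have size at most $Nk\leq m_{k}^{1/3}$. By
Fell's principle, $\Vert\lambda(Q)\Vert=\Vert\lambda(P)\Vert$. Hence (b) gives
\begin{equation}
(1-\varepsilon_{k})\Vert\lambda(P)\Vert\leq\Vert\beta_{k}(P)\Vert
\leq(1+\varepsilon_{k})\Vert\lambda(P)\Vert.\label{hide}
\end{equation}
Letting $k\rightarrow\infty$ with $P$ fixed, we obtain
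\begin{equation}
\Vert\lambda(P)\Vert\leq\Vert\beta(P)\Vert\label{quot}
\end{equation}
for every $N$ and every $P\in\Mat_{N}\otimes\mathbb{C}[F]$. In particular
$\beta$ is injective on $\mathbb{C}[F]$.

It suffices to estimate $K_{E}$ for $E=\beta(\mathbb{C}[S_{j}])$. Suppose
$\varepsilon>0$. Choose $k_{0}\geq j$ with $\varepsilon_{k_{0}}\leq\varepsilon$,
and choose $\varphi:\mathbb{C}[S_{j}]\rightarrow\Mat_{K_{0}}$ as in
(\ref{exact}). For each $N$, let
\[
I_{N}=\{k:k<k_{0}\text{ or }m_{k}<N^{6}\},
\]
and define a linear map $w$ on $E$ by
\[
w(\beta(P))=\varphi(P)\oplus\bigoplus_{k\in I_{N}}\beta_{k}(P).
\]
It follows from (\ref{exact}) and (\ref{quot}) that $\Vert w\Vert_{N}\leq1$. If
$k\notin I_{N}$ and $P\in\Mat_{N}\otimes\mathbb{C}[S_{j}]$, then (\ref{hide})
and (\ref{exact}) give
\[
\Vert\beta_{k}(P)\Vert\leq(1+\varepsilon)\Vert\lambda(P)\Vert
\leq(1+\varepsilon)^{2}\Vert(\mathrm{id}\otimes\varphi)(P)\Vert.
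\]
The blocks with $k\in I_{N}$ are direct summands of $w$. Thus $w$ is injective
and $\Vert w^{-1}\Vert_{N}\leq(1+\varepsilon)^{2}$.

Finally, $m_{k}<N^{6}$ implies $k<N$, by (a). So there are fewer than $N$ such
blocks, each of size at most $km_{k}<N^{7}$. Therefore
\[
K_{E}\big(N,(1+\varepsilon)^{2}\big)\leq K_{0}+\sum_{k<k_{0}}km_{k}+N^{8},
\]
and the first two terms do not depend on $N$.
\end{proof}

\section{Minimal Tensor Products}

We now show that $\mathcal{A}\otimes_{\min}\mathcal{B}_{\sigma}$ remembers
$\sigma$.

\begin{theorem}
\label{embed}Suppose $\mathcal{D}$ is a separable RFD C*-algebra. Then there is
a separable unital C*-algebra $\mathcal{B}$ of polynomial growth and an
injective (not necessarily unital) $\ast$-homomorphism
\[
\mathcal{D}\rightarrow\mathcal{A}\otimes_{\min}\mathcal{B}.
\]
\end{theorem}

\begin{proof}
Choose a separating sequence of finite-dimensional representations of
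$\mathcal{D}$. By placing them in distinct coordinates and padding with zeros,
we may assume that $\mathcal{D}\subseteq\prod_{k}\Mat_{k}$. Choose unitaries
$a_{j}=\{a_{jk}\}_{k}$, $j\geq1$, that generate the separable algebra
$C^{\ast}(1,\mathcal{D})$. Define $\sigma_{k}:F\rightarrow\mathcal{U}_{k}$ by
\[
\sigma_{k}(g_{j})=a_{jk},\qquad\sigma_{k}(h_{1})=\sigma_{k}(h_{2})=1,
\]
and let $\mathcal{B}=\mathcal{B}_{\sigma}$. By Theorem \ref{growth},
$\mathcal{B}$ has polynomial growth.

The algebra $\mathcal{A}\otimes_{\min}\mathcal{B}$ acts faithfully on
\[
\bigoplus_{k,l}\mathbb{C}^{l}\otimes\mathbb{C}^{m_{k}}\otimes\mathbb{C}^{m_{l}},
\]
where $\alpha(g)\otimes\beta(g)$ acts on the $(k,l)$ summand as
$\sigma_{l}(g)\otimes\bar{\pi}_{k}(g)\otimes\pi_{l}(g)$. Consider the
selfadjoint element
\[
T=\frac{1}{4}\sum_{h\in H}\alpha(h)\otimes\beta(h).
\]
Since $\sigma_{l}$ is trivial on $H$, the $(k,l)$ block of $T$ is
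$1\otimes T_{kl}$, where
\[
T_{kl}=\frac{1}{4}\sum_{h\in H}\bar{\pi}_{k}(h)\otimes\pi_{l}(h).
\]

If $k<l$, then $m_{k}\leq m_{l}^{1/3}$. Property (b) for $\pi_{l}$ and Fell's
principle give
\[
\Vert T_{kl}\Vert\leq\frac{101}{100}\cdot\frac{\sqrt{3}}{2}<\frac{9}{10}.
\]
The same bound holds for $k>l$, because $T_{kl}$ is obtained from $T_{lk}$ by
conjugating the entries and exchanging the two tensor factors. The operator
$T_{kk}$ fixes $\omega_{m_{k}}$ and, by (c), has norm at most $9/10$ on the
orthogonal complement of this vector.

Let $p_{k}$ be the projection onto $\mathbb{C}\omega_{m_{k}}$. Let $p$ be the
projection whose $(k,k)$ block is $1\otimes p_{k}$ and whose other blocks are
$0$. We have shown that
\[
\Vert T^{s}-p\Vert\leq(9/10)^{s},\qquad s\geq1.
\]
Hence $p\in\mathcal{A}\otimes_{\min}\mathcal{B}$.

Define $\Phi$ on $\prod_{k}\Mat_{k}$ by letting $\Phi(\{x_{k}\})$ have $(k,k)$
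block $x_{k}\otimes p_{k}$ and all other blocks $0$. This is an injective
$\ast$-homomorphism with $\Phi(1)=p$. Since
$\bar{\pi}_{k}(g)\otimes\pi_{k}(g)$ fixes $\omega_{m_{k}}$, we have
\[
\Phi(a_{j})=\big(\alpha(g_{j})\otimes\beta(g_{j})\big)\,p
\in\mathcal{A}\otimes_{\min}\mathcal{B}.
\]
Thus $\Phi$ maps $C^{\ast}(1,\mathcal{D})$, and so $\mathcal{D}$, into
$\mathcal{A}\otimes_{\min}\mathcal{B}$.
\end{proof}

\begin{corollary}
Every separable operator space embeds completely isometrically in the minimal
tensor product of two unital C*-algebras that are subexponential with constant
$1$.
\end{corollary}

\begin{proof}
Represent the space on $\ell^{2}$. Its compressions to the spans of the first
$k$ basis vectors give a complete isometry into $\prod_{k}\Mat_{k}$. Apply
Theorem \ref{embed} to the C*-algebra generated by the image.
\end{proof}

\begin{corollary}
There is a separable unital C*-algebra $\mathcal{C}$ that is subexponential
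with constant $1$, such that $\mathcal{C}\otimes_{\min}\mathcal{C}$ is not
tight. In particular, neither subexponentiality nor tightness nor complete
tightness is preserved by minimal tensor products.
\end{corollary}

\begin{proof}
The full group C*-algebra $C^{\ast}(F)$ is RFD \cite{C}. Choose $\mathcal{B}$
as in Theorem \ref{embed} for $\mathcal{D}=C^{\ast}(F)$, and let
$\mathcal{C}=\mathcal{A}\oplus\mathcal{B}$. Then $\mathcal{C}$ has polynomial
growth, and $\mathcal{C}\otimes_{\min}\mathcal{C}$ contains $C^{\ast}(F)$.

It remains to recall why $C^{\ast}(F)$ is not tight. Let $x_{1},\ldots,x_{n}$
be distinct free generators, so $\Vert\vec{x}\Vert_{RC}=\sqrt{n}$. Write
$Y_{l}=V_{l}|Y_{l}|$ with $V_{l}$ unitary. Applying a representation that sends
$x_{l}$ to $\bar{V}_{l}$ and using (\ref{omega}), we get
\[
\Big\Vert\sum_{l=1}^{n}Y_{l}\otimes x_{l}\Big\Vert\geq\sum_{l=1}^{n}\tr|Y_{l}|.
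\]
Since $\mathbb{E}\tr|Y_{l}|^{2}=1$ and $\mathbb{E}\tr|Y_{l}|^{4}=2$,
H\"{o}lder's inequality gives $\mathbb{E}\tr|Y_{l}|\geq1/\sqrt{2}$. So the
expected norm is at least $n/\sqrt{2}$ for every $M$, and $n$ is arbitrary.
\end{proof}

\begin{remark}
Neither factor in such an example can be exact. For finite-dimensional $E$ we
have
\[
K_{\Mat_{r}\otimes E}(N,C)\leq rK_{E}(rN,C),
\]
and it follows that the minimal tensor product of an exact space and a
subexponential space is subexponential.
\end{remark}

\section{A Tight Space That Is Not Subexponential}

We use $T_{N}=\lceil e^{3N}\rceil$ independent Gaussian blocks of each size
$N$. This is too many to be normed by one matrix algebra of size $e^{N}$, but
few enough for Proposition \ref{HT} to control all of them at once.

\subsection{The Random Blocks.}

Fix $n\geq1$. For $N\geq1$, $1\leq t\leq T_{N}$ and $1\leq j\leq n$, let
$G_{j}^{N,t}$ be a Gaussian matrix of size $N$. We take these matrices to be
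independent of one another and of the $Y_{l}$. We write $\mathbb{P}_{Y}$ for
probability with respect to the $Y_{l}$ alone.

\begin{lemma}
\label{blocks}Almost surely, the matrices $G_{j}^{N,t}$ have the following
properties.

\begin{enumerate}
\item For all large $N$, we have $\Vert G_{j}^{N,t}\Vert\leq4$ for all $j$ and
$t$.

\item For all large $N$ and all $f_{1},\ldots,f_{n}\in\Mat_{\lfloor e^{N}\rfloor}$
of norm at most $4$, there is a $t$ such that
\[
\sum_{j}\tr|G_{j}^{N,t}|^{2}\geq\frac{n}{2}\quad\text{and}\quad
\Big\Vert\sum_{j}\overline{G_{j}^{N,t}}\otimes f_{j}\Big\Vert\leq17\sqrt{n}.
\]

\item For every finite family of matrices $c_{lj}\in\Mat_{r}$ with entries in
$\mathbb{Q}+i\mathbb{Q}$, the random matrices
$b_{j}=\sum_{l}Y_{l}\otimes c_{lj}$ satisfy
\[
\lim_{M\rightarrow\infty}\mathbb{P}_{Y}\Big(\sup_{N>M,\ t\leq T_{N}}
\Big\Vert\sum_{j}b_{j}\otimes G_{j}^{N,t}\Big\Vert>4\Vert\vec{b}\Vert_{RC}\Big)=0.
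\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. By Proposition \ref{HT} with $K=1$, the assertion fails at $N$ with
probability at most $nT_{N}Ne^{-5N}\leq2nNe^{-2N}$. Apply the Borel--Cantelli
lemma.

$(2)$. Put $K=\lfloor e^{N}\rfloor$, and first fix $\vec{f}$. Call $t$
\emph{good} for $\vec{f}$ if the two inequalities in (2) hold with $16$ in
place of $17$. We have $\Vert\vec{f}\Vert_{RC}\leq4\sqrt{n}$, and the conjugate
of a Gaussian matrix is Gaussian. By Proposition \ref{HT}, the second
inequality fails with probability at most $Ne^{-4N}$. The sum
$\sum_{j}\tr|G_{j}^{N,t}|^{2}$ has mean $n$ and variance $n/N^{2}$, so the
first inequality fails with probability at most $4/(nN^{2})$. For large $N$,
each $t$ is therefore good with probability at least $1/2$, independently of
the others.

In the set of $n$-tuples in $\Mat_{K}$ with $\max_{j}\Vert f_{j}\Vert\leq4$,
choose a $1/(4n)$-net for this maximum norm with at most $(1+32n)^{2nK^{2}}$
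points. The probability that some point of the net has no good $t$ is at most
\[
(1+32n)^{2ne^{2N}}\,2^{-e^{3N}},
\]
which is summable in $N$. So, almost surely, every point of the net has a good
$t$ when $N$ is large. By (1), replacing a tuple by a nearest point of the net
changes the norm in (2) by at most $n\cdot4\cdot\frac{1}{4n}=1\leq\sqrt{n}$.

$(3)$. There are countably many families, so we may fix one. Let $q_{M}$ be the
probability in (3), regarded as a function of the matrices $G_{j}^{N,t}$. For
fixed $Y_{l}$, apply Proposition \ref{HT} to the Gaussian matrices
$G_{1}^{N,t},\ldots,G_{n}^{N,t}$ and the coefficients $b_{j}\in\Mat_{rM}$. By
Fubini's theorem,
\[
\mathbb{E}q_{M}\leq\sum_{N>M}T_{N}\,rMN\,e^{-5N}\leq2r\sum_{N>M}N^{2}e^{-2N}.
\]
Thus $\sum_{M}\mathbb{E}q_{M}<\infty$, and $q_{M}\rightarrow0$ almost surely.
\end{proof}

\subsection{The Example.}

For each $n$, fix a realization that satisfies Lemma \ref{blocks}, and choose
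$N_{n}$ so that part (1) holds for all $N\geq N_{n}$. Let
$\{e_{ij}\}_{0\leq i,j\leq n}$ be the matrix units of $\Mat_{n+1}$, and put
$r_{j}=e_{0j}+e_{j0}$ for $1\leq j\leq n$. For all matrices
$b_{1},\ldots,b_{n}$ of the same size,
\begin{equation}
\Big\Vert\sum_{j}b_{j}\otimes r_{j}\Big\Vert=\Vert\vec{b}\Vert_{RC}.\label{rc}
\end{equation}
We define
\[
x_{j}=r_{j}\oplus\bigoplus_{N\geq N_{n}}\ \bigoplus_{t=1}^{T_{N}}G_{j}^{N,t},\qquad
E_{n}=\operatorname{span}\{x_{1},\ldots,x_{n}\}.
\]
Then $\Vert x_{j}\Vert\leq4$. Let $X$ be the $c_{0}$-direct sum of the spaces
$E_{n}$.

\begin{theorem}
\label{tight}The separable operator space $X$ is completely $16$-tight and is
not subexponential. More precisely, if $C>1$ and $n>(34C)^{2}$, then
\[
K_{E_{n}}(N,C)>e^{N}
\]
for all sufficiently large $N$.
\end{theorem}

\begin{proof}
We first prove complete tightness. Suppose
$y_{l}=\sum_{j}c_{lj}\otimes x_{j}\in\Mat_{r}\otimes E_{n}$ for
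$1\leq l\leq k$, where the $c_{lj}$ have entries in $\mathbb{Q}+i\mathbb{Q}$.
Let
\[
Z=\sum_{l}Y_{l}\otimes y_{l}=\sum_{j}b_{j}\otimes x_{j},\qquad
b_{j}=\sum_{l}Y_{l}\otimes c_{lj}.
\]
Write $Z=Z^{\prime}\oplus Z^{\prime\prime}$, where $Z^{\prime}$ consists of the
summand containing the $r_{j}$ and all the blocks with $N\leq M$.

We have $Z^{\prime}=\sum_{l}Y_{l}\otimes y_{l}^{\prime}$, where
$y_{l}^{\prime}$ is a direct summand of $y_{l}$ of size at most
$r(n+1+2M^{2}e^{3M})$. Since
$\Vert\vec{y}^{\,\prime}\Vert_{RC}\leq\Vert\vec{y}\Vert_{RC}$, Proposition
\ref{HT} gives
\[
\mathbb{P}_{Y}\big(\Vert Z^{\prime}\Vert>4\Vert\vec{y}\Vert_{RC}\big)
\leq r(n+1+2M^{2}e^{3M})Me^{-5M}\rightarrow0.
\]
By (\ref{rc}), $\Vert\vec{b}\Vert_{RC}\leq\Vert Z^{\prime}\Vert$. Hence part (3)
of Lemma \ref{blocks} gives
$\mathbb{P}_{Y}(\Vert Z^{\prime\prime}\Vert>4\Vert Z^{\prime}\Vert)\rightarrow0$.
Together these show that
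\begin{equation}
\mathbb{P}_{Y}\big(\Vert Z\Vert>16\Vert\vec{y}\Vert_{RC}\big)\rightarrow0.\label{prob}
\end{equation}

By a union bound, (\ref{prob}) also holds for tuples with coefficients in
$\mathbb{Q}+i\mathbb{Q}$ that are supported on finitely many of the summands
$\Mat_{r}\otimes E_{n}$. The variables
$\Vert Z\Vert\leq\sum_{l}\Vert Y_{l}\Vert\Vert y_{l}\Vert$ are bounded in
$L^{2}$ uniformly in $M$. Therefore, for these tuples,
\[
\limsup_{M\rightarrow\infty}\mathbb{E}\Vert Z\Vert\leq16\Vert\vec{y}\Vert_{RC}.
\]
Such tuples are dense, and both sides are continuous in $\vec{y}$ because
$\sup_{M}\mathbb{E}\Vert Y_{1}\Vert<\infty$. So the inequality holds for all
tuples in $\Mat_{r}\otimes X$.

We now prove the lower bound. Suppose $N\geq N_{n}$ is large enough for part
(2) of Lemma \ref{blocks}, and suppose $K_{E_{n}}(N,C)\leq e^{N}$. After
rescaling and padding with zeros, we obtain
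$w:E_{n}\rightarrow\Mat_{\lfloor e^{N}\rfloor}$ with $\Vert w\Vert_{N}\leq1$ and
$\Vert w^{-1}\Vert_{N}\leq C$. The matrices $f_{j}=w(x_{j})$ have norm at most
$4$. Choose $t$ as in part (2), and write $G_{j}=G_{j}^{N,t}$. Since $G_{j}$ is
a direct summand of $x_{j}$, equation (\ref{omega}) gives
\[
\frac{n}{2}\leq\Big\Vert\sum_{j}\bar{G}_{j}\otimes G_{j}\Big\Vert
\leq\Big\Vert\sum_{j}\bar{G}_{j}\otimes x_{j}\Big\Vert
\leq C\Big\Vert\sum_{j}\bar{G}_{j}\otimes f_{j}\Big\Vert\leq17C\sqrt{n}.
\]
Thus $n\leq(34C)^{2}$, which proves the stated bound. Since $X$ contains every
$E_{n}$, it is not $C$-subexponential for any $C$.
\end{proof}

The proof of tightness uses the fact that elements of $E_{n}$ are linear in the
Gaussian blocks. It does not extend to the C*-algebra that the blocks generate,
and we leave the following open.

\begin{problem}
Is there a tight C*-algebra that is not subexponential? Is every quotient of a
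subexponential C*-algebra subexponential?
\end{problem}

\end{document}
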